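\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oj}{\Omega_c^{(j)}}
\DeclareMathOperator{\sech}{sech}

\title[Bifurcations of coupled solitary waves: a short proof]{A short proof of the bifurcation theorem \\ for coupled long and short solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hornick and Pelinovsky on the solitary waves that bifurcate from the Korteweg--de Vries (KdV) soliton under coupling to a linear Schr\"odinger (LS) equation. If the constraints are imposed before the amplitude of the short wave is sent to zero, the Hessian stays nondegenerate at the bifurcation point. Continuity then shows that the $j$-th family has constrained Morse index $2(j-1)$, for every $j$ and with no condition on the pitchfork coefficient. As a complement, we prove that each pitchfork is supercritical or subcritical, with exactly one exception, where the branch is vertical.
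\end{abstract}

\maketitle

\section{Introduction}

The interaction of a long wave $u$ with a packet $\psi$ of short waves is described by the KdV--LS system
\begin{equation}
\label{system}
\begin{cases}
u_t + uu_x + u_{xxx} + s(|\psi|^2)_x = 0, \\
i\psi_t + \psi_{xx} + ku\psi = 0,
\end{cases}
\end{equation}
with $k \neq 0$ and $s = \pm 1$; see \cite{HP} for its physical origins. The system conserves the mass, momentum, and energy
\begin{align*}
Q &= \frac{s}{k} \int |\psi|^2 dx, \qquad
P = \frac12 \int \Big( u^2 + \frac{is}{k} (\bar\psi \psi_x - \psi \bar\psi_x) \Big) dx, \\
H &= \frac12 \int \Big( u_x^2 - \frac13 u^3 + \frac{2s}{k} |\psi_x|^2 - 2su|\psi|^2 \Big) dx.
\end{align*}

Solitary waves of Schr\"odinger--KdV systems were obtained as global constrained minimizers in \cite{AA,AB}. Hornick and Pelinovsky \cite{HP} took a local approach. Their main theorem states that the KdV soliton undergoes a sequence of pitchfork bifurcations, the first producing constrained minimizers of the energy and the others producing saddle points. For systems of nonlinear Schr\"odinger equations, related results are due to Colin and Ohta \cite{CO} and to Yagasaki and Yamazoe \cite{YY}. The latter authors prove stability of the nodeless branch in either direction of the pitchfork, provided the pitchfork coefficient is nonzero.

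The proof in \cite{HP} consists of a Lyapunov--Schmidt reduction, a second-order expansion of a double zero eigenvalue of the Hessian, an expansion of the matrix of derivatives of $(P,Q)$, and an index theorem for constrained operators. It is carried out for the first two bifurcations, also under the assumption that the pitchfork coefficient is nonzero. The sign of this coefficient enters both expansions and cancels from the final count.

{\em The purpose of this note is to prove the theorem for all bifurcations at once, by the implicit function theorem and a continuity argument.} The short wave on a bifurcating family is close to $ag$, where $a$ is small and $g$ is a bound state of the LS equation. Fixing the mass and the phase removes two directions, which tend to $g$ and $ig$ as $a \to 0$. These are exactly the two directions in which the Hessian degenerates at the bifurcation. Hence the constrained problem has no small eigenvalue to compute.

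The tools are classical. Division by the amplitude is the device of Crandall and Rabinowitz \cite{CR}. The constrained positivity of the KdV Hessian and the second derivative test modulo symmetries go back to \cite{Ben,Wei,GSS}, and we include their proofs. No result of \cite{HP} is used.

Section \ref{sec-2} states the results. The main theorem is proved in Section \ref{sec-3} for the uncoupled solitons and in Section \ref{sec-4} for the bifurcating families. Section \ref{sec-5} is a complement on the shape of the pitchfork when its coefficient vanishes, a case not treated in \cite{HP}.

\section{Main results}
\label{sec-2}

Throughout, $c > 0$, $\Omega < 0$, and $s = {\rm sgn}(k)$. The notation $\langle \cdot,\cdot \rangle$, $\|\cdot\|$, $\perp$ refers to $L^2(\R)$.

\subsection{Traveling waves}

Let $\xi = x - ct$ and $\omega = \Omega - c^2/4$. A decaying pair $u = U(\xi)$, $\psi = e^{-i\omega t + ic\xi/2} A(\xi)$ with real $U$ and $A$ solves (\ref{system}) if and only if
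\begin{equation}
\label{ode}
-U'' + cU = \tfrac12 U^2 + sA^2, \qquad -A'' - \Omega A = kUA.
\end{equation}
For every $\Omega$, one solution is the uncoupled soliton $(U_0,0)$, where
$$
U_0(\xi) = 3c \sech^2\Big( \frac{\sqrt c}{2} \xi \Big).
$$
The linearization of (\ref{ode}) at this solution involves the operators
$$
L = -\partial_\xi^2 + c - U_0, \qquad T_k = -\partial_\xi^2 - kU_0.
$$
As we recall in Lemma \ref{lem-spectrum}, the negative eigenvalues of $T_k$ are
\begin{equation}
\label{points}
\Oj = -\frac{c}{16} \big( \sqrt{1+48k} - 2j + 1 \big)^2, \qquad j \geq 1, \quad j(j-1) < 12k.
\end{equation}
We denote the real normalized eigenfunctions by $g_j$ and put $\Omega_c = \Omega_c^{(1)}$. The pitchfork coefficient is $\kappa_j = \langle g_j^2, L^{-1} g_j^2 \rangle$, where $L$ is inverted on even functions.

\subsection{Variational characterization}

Write $\psi = e^{ic\xi/2} \phi$ with $\phi = \phi_1 + i\phi_2$, and use the variable $v = (u,\phi_1,\phi_2)$ in $X = H^1(\R,\R^3)$. Then
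\begin{equation}
\label{constraints}
Q = \frac{1}{|k|} \|\phi\|^2, \qquad P + \frac c2 Q = \frac12 \|u\|^2 + \frac{2}{|k|} \langle \phi_1', \phi_2 \rangle,
\end{equation}
and the augmented energy $\Lambda = H + cP - \omega Q$ becomes
$$
\Lambda = \int \Big( \frac12 (u')^2 + \frac c2 u^2 - \frac16 u^3 \Big) d\xi + \frac{1}{|k|} \int \big( |\phi'|^2 - (\Omega + ku) |\phi|^2 \big) d\xi.
$$
A nonzero $H^2$ solution of (\ref{ode}) gives a critical point $v_* = (U,A,0)$ of $\Lambda$. The Hessian at $v_*$, evaluated on $h = (w,z_1,z_2)$ with $z = z_1 + iz_2$, is
\begin{equation}
\label{Hessian}
q(h) = \int \big( (w')^2 + (c-U) w^2 - 4sAwz_1 \big) d\xi + \frac{2}{|k|} \int \big( |z'|^2 - (\Omega + kU) |z|^2 \big) d\xi.
\end{equation}

Let $M$ be the level set through $v_*$ of $(P,Q)$ if $A \neq 0$, and of $P$ if $A = 0$. The {\em constrained energy} is $\Lambda|_M$. Consider the mutually orthogonal vectors
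\begin{equation}
\label{vectors}
e_1 = \big( U,0,\tfrac{2}{|k|} A' \big), \quad e_2 = (0,A,0), \quad e_3 = (U',A',0), \quad e_4 = (0,0,A).
\end{equation}
By (\ref{constraints}), the gradients of $P + \frac c2 Q$ and $Q$ at $v_*$ are $e_1$ and $\frac{2}{|k|} e_2$. So $M$ is a manifold near $v_*$ with tangent space $\{e_1,e_2\}^\perp$. The vectors $e_3$ and $e_4$ generate translations and phase rotations, and they lie in the kernel of $q$. It remains to study $q$ on
$$
Y = \{ h \in X : \ h \perp e_1, e_2, e_3, e_4 \}.
$$

We call $v_*$ a {\em local minimizer degenerate only by the symmetries} if $q$ is coercive on $Y$, that is, $q(h) \geq \delta \|h\|_{H^1}^2$ on $Y$ for some $\delta > 0$. We call it a {\em saddle point} if $q$ takes both signs on $Y$. Lemma \ref{lem-test} shows that these terms have their literal meaning for $\Lambda|_M$. We say that $q$ has {\em index $n$} on $Y$ if $Y = Y_- \oplus Y_+$, where $\dim Y_- = n$ and $q$ is negative definite on $Y_-$ and coercive on $Y_+$.

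The following two theorems give Theorem 1 of \cite{HP} in a sharpened form.

\begin{theorem}
\label{theorem-main}
Let $c > 0$, $\Omega < 0$, and $s = {\rm sgn}(k)$.
\begin{enumerate}
\item[(a)] For fixed $P$, the uncoupled soliton is a local minimizer of the constrained energy, degenerate only by translations, when $s = -1$ and when $s = 1$, $\Omega < \Omega_c$. It is a saddle point when $s = 1$, $\Omega_c < \Omega < 0$.

\item[(b)] Let $k > J(J-1)/12$ and $1 \leq j \leq J$. A pitchfork bifurcation occurs at $\Oj$: the solutions of (\ref{ode}) with $A \neq 0$ near $(U_0,0,\Oj)$ in $H^2_{\rm even} \times H^2 \times \R$ form one analytic family
$$
U = U_0 + \mathcal{O}(a^2), \quad A = ag_j + \mathcal{O}(a^3), \quad \Omega = \Oj - k\kappa_j a^2 + \mathcal{O}(a^4),
$$
where $a \neq 0$ is small, $U$ and $\Omega$ are even in $a$, and $A$ is odd in $a$. If $\kappa_j \neq 0$, and more generally if $\Omega$ is not constant in $a$, the pitchfork is either supercritical $(\Omega > \Oj)$ or subcritical $(\Omega < \Oj)$.

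\item[(c)] On the $j$-th family, $q$ has index $2(j-1)$ on $Y$ for small $a \neq 0$. Thus, for fixed $P$ and $Q$, the first family consists of local minimizers of $H$ degenerate only by translations and rotations, and the families with $2 \leq j \leq J$ consist of saddle points.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{theorem-vertical}
The frequency $\Omega$ is constant along the $j$-th family if and only if $k = 1$ and $j = 2$. Every other pitchfork is supercritical or subcritical.
\end{theorem}

\begin{remark}
Up to a constant, $\Lambda|_M$ equals $H$ in part (c) and $H - \omega Q$ in part (a). This is also the meaning of the constrained energy in \cite{HP}, where the proof examines the Hessian of $\Lambda$. The term $\omega Q$ is the only place where $\Omega$ enters part (a).
\end{remark}

\begin{remark}
The alternative between supercritical and subcritical pitchforks is stated in \cite{HP} without exception, and is proved there for $j \leq 2$ and $\kappa_j \neq 0$. By Theorem \ref{theorem-vertical}, it fails at $(k,j) = (1,2)$ and nowhere else. All the other assertions hold at this point too.
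\end{remark}

\subsection{The road map}

Parts (a), (b), and (c) of Theorem \ref{theorem-main} are Propositions \ref{prop-uncoupled}, \ref{prop-branch}, and \ref{prop-index}, respectively. Theorem \ref{theorem-vertical} follows from Propositions \ref{prop-equal} and \ref{prop-distinct}, and is not used in the proof of Theorem \ref{theorem-main}.

\section{The uncoupled KdV solitons}
\label{sec-3}

\subsection{Three classical facts about the Hessian}

\begin{lemma}
\label{lem-test}
If $q$ is coercive on $Y$, then there is $\delta > 0$ such that $\Lambda(v) - \Lambda(v_*) \geq \delta\, d(v)^2$ for $v \in M$ near $v_*$, where $d(v)$ is the distance in $X$ from $v$ to the orbit of $v_*$ under translations and rotations. If $q$ takes both signs on $Y$, then so does $\Lambda - \Lambda(v_*)$ on every neighborhood of $v_*$ in $M$.
\end{lemma}

\begin{proof}
After a small translation and rotation of $v$, we may assume that $h = v - v_*$ is orthogonal to $e_3$ and $e_4$. This follows from the implicit function theorem, the Jacobian being the Gram matrix of $e_3,e_4$ (only $e_3$ and the translation are used if $A = 0$). The constraints are quadratic, so $\langle e_1,h \rangle$ and $\langle e_2,h \rangle$ are $\mathcal{O}(\|h\|_{H^1}^2)$. Hence $h = y + \mathcal{O}(\|h\|_{H^1}^2)$ with $y \in Y$, and
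$$
\Lambda(v) - \Lambda(v_*) = \tfrac12 q(y) + \mathcal{O}(\|h\|_{H^1}^3).
$$
This proves the first claim. For the second, every $y \in Y$ is the velocity at $v_*$ of a smooth curve in $M$, along which $\Lambda - \Lambda(v_*) = \frac12 t^2 q(y) + \mathcal{O}(t^3)$.
\end{proof}

\begin{lemma}
\label{lem-spectrum}
For $k > 0$, the negative spectrum of $T_k$ consists of the simple eigenvalues (\ref{points}), and each $g_j$ is even or odd. In particular, the spectrum of $L = T_1 + c$ below $c$ consists of the simple eigenvalues $-\frac54 c$, $0$, $\frac34 c$, and $\ker L$ is spanned by $U_0'$.
\end{lemma}

\begin{proof}
We use the factorization method \cite{IH}. Put $y = \sqrt c\, \xi/2$ and $12k = p(p+1)$ with $p > 0$. Then $T_k = \frac c4 S_p$, where $S_p = -\partial_y^2 - p(p+1) \sech^2 y$ has essential spectrum $[0,\infty)$. For $D = \partial_y + p \tanh y$ we have $D^*D = S_p + p^2$ and $DD^* = S_{p-1} + p^2$. Moreover, $\ker D$ is spanned by $\sech^p y$ and $\ker D^* = 0$. So the negative eigenvalues of $S_p$ are $-p^2$ and those of $S_{p-1}$. Since $S_p \geq 0$ for $-1 < p \leq 0$, they are the numbers $-(p-j+1)^2$ with $1 \leq j < p+1$, each simple. This gives (\ref{points}). Parity follows from simplicity, and $LU_0' = 0$ follows by differentiating (\ref{ode}).
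\end{proof}

If the form of $T_k - \Omega$, with $\Omega < 0$, is positive definite on a closed subspace of $H^1$, then it is coercive there. Otherwise the form tends to zero along a sequence with $\|z_n'\|^2 + |\Omega| \|z_n\|^2 = 1$. A weak limit $z$ then has $\int kU_0 z^2 = 1$, so $z \neq 0$ and the form is nonpositive at $z$. This applies in particular to $L$.

\begin{lemma}
\label{lem-KdV}
The form of $L$ is coercive on $\{U_0,U_0'\}^\perp \subset H^1$.
\end{lemma}

\begin{proof}
The function $W = \partial_c U_0$ satisfies $LW = -U_0$. Since $\|U_0\|^2 = 24 c^{3/2}$, we have $\langle LW,W \rangle = -18\sqrt c < 0$. Let $w \neq 0$ be orthogonal to $U_0$ and $U_0'$. Then $W$, $U_0'$, $w$ are linearly independent and pairwise orthogonal for the form of $L$. If $\langle Lw,w \rangle \leq 0$, this form is nonpositive on a three-dimensional space, contrary to Lemma \ref{lem-spectrum}.
\end{proof}

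\subsection{Characterization of the uncoupled solitons}

At $(U_0,0)$, the Hessian (\ref{Hessian}) is
\begin{equation}
\label{diagonal}
q_0(h) = \langle Lw,w \rangle + \frac{2}{|k|} \sum_{i=1}^2 \langle (T_k - \Omega) z_i, z_i \rangle.
\end{equation}

\begin{proposition}
\label{prop-uncoupled}
The form $q_0$ is coercive on $Y$ if $k < 0$, or if $k > 0$ and $\Omega < \Omega_c$. It takes both signs on $Y$ if $k > 0$ and $\Omega_c < \Omega < 0$.
\end{proposition}

\begin{proof}
Here $Y = \{U_0,U_0'\}^\perp \times H^1 \times H^1$, and $q_0$ is coercive on the first factor by Lemma \ref{lem-KdV}. We have $T_k \geq 0$ for $k < 0$ and $T_k \geq \Omega_c$ for $k > 0$, which proves the first claim. In the remaining case, $q_0(0,g_1,0) = \frac2k (\Omega_c - \Omega) < 0$.
\end{proof}

\section{Bifurcation of the coupled solitary waves at $\Oj$}
\label{sec-4}

From now on, $s = 1$, $k > j(j-1)/12$, and $g = g_j$. We write $H^2_g$ and $L^2_g$ for the subspaces of functions with the parity of $g$.

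\subsection{The bifurcating branch}

\begin{proposition}
\label{prop-branch}
There is an analytic curve $\varepsilon \mapsto (U_\varepsilon, B_\varepsilon, \Omega_\varepsilon) \in H^2_{\rm even} \times H^2_g \times \R$, equal to $(U_0,g,\Oj)$ at $\varepsilon = 0$, such that the solutions considered in Theorem \ref{theorem-main}(b) are exactly $(U_{a^2}, aB_{a^2}, \Omega_{a^2})$ with small $a \neq 0$. Moreover, $\Omega_\varepsilon = \Oj - k\kappa_j \varepsilon + \mathcal{O}(\varepsilon^2)$, and $\Omega_\varepsilon$ is either constant or strictly monotone for small $\varepsilon \geq 0$.
\end{proposition}

\begin{proof}
Substitute $A = aB$, with $a = \langle A,g \rangle$ and $\varepsilon = a^2$, into (\ref{ode}):
\begin{equation}
\label{divided}
-U'' + cU - \tfrac12 U^2 - \varepsilon B^2 = 0, \qquad -B'' - (\Omega + kU) B = 0, \qquad \langle B,g \rangle = 1.
\end{equation}
For $\varepsilon = 0$ this system has the solution $(U_0,g,\Oj)$. Its linearization there,
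\begin{equation}
\label{triangular}
(w,b,\sigma) \mapsto \big( Lw, \ (T_k - \Oj) b - \sigma g - kgw, \ \langle b,g \rangle \big),
\end{equation}
is an isomorphism from $H^2_{\rm even} \times H^2_g \times \R$ onto $L^2_{\rm even} \times L^2_g \times \R$. Indeed, the first component determines $w$, because $\ker L$ is odd. The second then determines $\sigma$ and the part of $b$ orthogonal to $g$, and the third determines the rest of $b$. The analytic implicit function theorem gives the curve and its local uniqueness for (\ref{divided}).

The tangent to the curve at $\varepsilon = 0$ is mapped by (\ref{triangular}) to $(g^2,0,0)$, so it has $w = L^{-1} g^2$ and $\sigma = -k\kappa_j$. The last assertion of the proposition holds by analyticity.

Finally, let $(U,A,\Omega)$ be any solution near $(U_0,0,\Oj)$ with $U$ even and $A \neq 0$. Write $A = ag + r$ with $r \perp g$. From
$$
(T_k - \Oj) r = \big( k(U - U_0) + \Omega - \Oj \big) A
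$$
we get $\|r\|_{H^2} = o(1) \|A\|$. Hence $a \neq 0$ and $A/a$ is close to $g$. As an eigenfunction for an even potential on the line, $A$ is even or odd, so $A \in H^2_g$. Thus $(U,A/a,\Omega)$ lies on the curve.
\end{proof}

\subsection{Characterization of the bifurcating branch}

Let $q_a$ and $Y_a$ be the form $q$ and the space $Y$ at the solution with parameter $a \neq 0$.

\begin{proposition}
\label{prop-index}
For small $a \neq 0$, the form $q_a$ has index $2(j-1)$ on $Y_a$.
\end{proposition}

\begin{proof}
The space $Y_a$ is the orthogonal complement of the mutually orthogonal vectors $e_1$, $e_2/a$, $e_3$, $e_4/a$. As $a \to 0$, they converge in $X$ to
$$
(U_0,0,0), \qquad (0,g,0), \qquad (U_0',0,0), \qquad (0,0,g).
$$
Hence the $L^2$-orthogonal projection $\Pi_a$ onto $Y_a$ converges, in the operator norm on $X$, to the projection $\Pi_0$ onto
$$
Y_0 := \{U_0,U_0'\}^\perp \times \{g\}^\perp \times \{g\}^\perp.
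$$
Also, $q_a$ converges in norm to the form $q_0$ in (\ref{diagonal}) with $\Omega = \Oj$.

The form of $T_k - \Oj$ is negative definite on the span of $g_1,\dots,g_{j-1}$ and coercive on $\{g_1,\dots,g_j\}^\perp$. Together with Lemma \ref{lem-KdV}, this shows that $q_0$ has index $2(j-1)$ on $Y_0$. Let $Y_0 = Y_- \oplus Y_+$ be the corresponding splitting.

The operator $R_a = \Pi_a \Pi_0 + (I - \Pi_a)(I - \Pi_0)$ tends to $I$ and satisfies $R_a \Pi_0 = \Pi_a R_a$. For small $a$ it is invertible, so $Y_a = R_a Y_- \oplus R_a Y_+$. Since $q_a \circ R_a \to q_0$ in norm, $q_a$ is negative definite on the first summand and coercive on the second.
\end{proof}

The proof of Theorem \ref{theorem-main} is complete.

\section{Complement: the only vertical branch}
\label{sec-5}

We now prove Theorem \ref{theorem-vertical}. Put $\nu = \sqrt c$ and $\mu = |\Oj|^{1/2}$. These are the linear decay rates of the two equations (\ref{ode}).

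\subsection{Equal decay rates}

By (\ref{points}), $\mu = \nu$ means that $12k = (j+1)(j+2)$.

\begin{proposition}
\label{prop-equal}
Let $\mu = \nu$. If $j = 2$, so that $k = 1$, then $\Omega_\varepsilon$ is constant. Otherwise $\kappa_j \neq 0$.
\end{proposition}

\begin{proof}
For $k = 1$ and $\Omega = -c$, the system (\ref{ode}) says that both functions $U \pm \sqrt2 A$ solve $-y'' + cy = \frac12 y^2$. This is a well-known separable case of the H\'enon--Heiles system \cite{Hie}. The solutions $U \pm \sqrt2 A = U_0(\xi \pm b)$ have $U$ even and $A \neq 0$ for $b \neq 0$, and they tend to $(U_0,0)$ as $b \to 0$. By Proposition \ref{prop-branch}, $\Omega_\varepsilon \equiv -c$.

For $j \neq 2$, rescale to $c = 4$ and put $\gamma = 12k$, $f = g^2$, $S = \sech^2 \xi$, and $E = 6S - 7S^2$. Then $LS = -6S^2$ and $LE = 8SE$. The integrals of $S^3$, $S^4$, $S^5$ are $\frac{16}{15}$, $\frac{32}{35}$, $\frac{256}{315}$, so
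$$
\langle LS,S \rangle = -\tfrac{32}{5}, \qquad \langle LS,E \rangle = 0, \qquad \langle LE,E \rangle = \tfrac{512}{45}.
$$
If $j = 1$, then $f$ is a multiple of $S^2 = -\frac16 LS$, and $\kappa_1 < 0$.

Let $j \geq 3$, so that $\gamma > 12$. The equation for $g$ implies $f''' = 4(4 - \gamma S) f' - 2\gamma S' f$. Integrating against $\tanh \xi$ gives $(4\gamma - 3) \langle f,S^2 \rangle = (2\gamma + 6) \langle f,S \rangle$. Therefore
$$
\langle f,E \rangle = \frac{10(\gamma - 6)}{4\gamma - 3} \langle f,S \rangle > \frac43 \langle f,S \rangle > 0.
$$
Decompose $L^{-1} f$ into multiples of $S$ and $E$ and a remainder orthogonal to both for the form of $L$. The form is nonnegative on the remainder, because $L$ has only one negative eigenvalue. Hence $\kappa_j \geq -\frac{5}{32} \langle f,S \rangle^2 + \frac{45}{512} \langle f,E \rangle^2 > 0$.
\end{proof}

\subsection{Distinct decay rates}

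Here we continue a hypothetical vertical branch by analyticity, in the spirit of \cite{Dan}. It must split into distant pulses, as in the concentration compactness method \cite{Lio}, and the tails of these pulses are incompatible with the first integral of (\ref{ode}).

\begin{proposition}
\label{prop-distinct}
If $\mu \neq \nu$, then $\Omega_\varepsilon$ is not constant.
\end{proposition}

\begin{proof}
Suppose that it is constant, and fix $\Omega = -\mu^2$. Every nonzero $H^2$ solution $V = (U,A)$ of (\ref{ode}) has $U = (c - \partial_\xi^2)^{-1} (\frac12 U^2 + A^2) > 0$ and satisfies the first integral
\begin{equation}
\label{integral}
\tfrac12 \big( \nu^2 U^2 - (U')^2 \big) + \tfrac1k \big( \mu^2 A^2 - (A')^2 \big) = \tfrac16 U^3 + UA^2.
\end{equation}
Let $\mathcal{L}_V$ be the self-adjoint operator of the form $(w,z_1) \mapsto q(w,z_1,0)$. Its essential spectrum is positive and independent of $V$. Write the quadratic part of $\Lambda$ as $\frac12 \|V\|_*^2$; this defines a norm equivalent to that of $H^1$. The rest of $\Lambda$ is cubic, so at a solution
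\begin{equation}
\label{Nehari}
\Lambda = \tfrac16 \|V\|_*^2, \qquad \langle \mathcal{L}_V V, V \rangle = -\|V\|_*^2.
\end{equation}

\underline{Step 1: continuation.} The kernel of $\mathcal{L}_V$ has dimension at most two, the dimension of the space of solutions of the linearized system that decay at $+\infty$. If $V$ lies in $\mathcal{X} = H^2_{\rm even} \times H^2_g$, the kernel contains $V'$, which has the opposite parity. So the kernel in $\mathcal{X}$ has dimension at most one, with equality if $V$ is not an isolated solution in $\mathcal{X}$. In that case, the Lyapunov--Schmidt reduction identifies the nearby solutions with the zeros of a scalar analytic function on an analytic arc. These zeros accumulate at $V$, so they fill the arc. The solution $0$ is isolated. Thus the nonisolated solutions form a closed subset of $\mathcal{X}$ which is a one-dimensional manifold without boundary. By assumption it contains $(U_0,0)$. Let $\Gamma$ be the component of this point.

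As $\Gamma$ consists of critical points, $\Lambda$ is constant on it, and $\Gamma$ is bounded in $H^1$ by (\ref{Nehari}). As $\dim \ker \mathcal{L}_V = 2$ throughout $\Gamma$, the number of negative eigenvalues of $\mathcal{L}_V$ is constant on $\Gamma$. Evaluation at $(U_0,0)$ shows that it equals $j$.

\underline{Step 2: $\Gamma$ is not compact.} At $\xi = 0$, the identity (\ref{integral}) reads
$$
(A')^2 + (kU - \mu^2) A^2 = \tfrac k6 U^2 (3c - U),
$$
where either $A(0) = 0$ or $A'(0) = 0$, according to the parity of $g$. Since $0 < \mu^2 < 3ck$, the right-hand side is nonzero when $kU(0) = \mu^2$. Hence $U(0)$ determines the Cauchy data, and so $V$, up to the sign of $A$. The function $V \mapsto U(0)$ on $\Gamma$ is therefore locally injective wherever $A \neq 0$, that is, away from the single point $(U_0,0)$. It cannot attain both a maximum and a minimum.

\underline{Step 3: splitting.} Let $\lambda = \min(\mu,\nu)$. Nonzero solutions satisfy $|V|'' \geq \lambda^2 |V| - C|V|^2$. Choose $\delta > 0$ so that $|V|'' \geq (\frac34 \lambda)^2 |V|$ wherever $|V| \leq \delta$. By the maximum principle, the compact set $K = \{ |V| \geq \delta \}$ is nonempty and
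\begin{equation}
\label{decay}
|V(\xi)| \leq C e^{-\frac34 \lambda \, {\rm dist}(\xi,K)},
\end{equation}
with $C$ uniform on $\Gamma$.

Take $V_n \in \Gamma$ with no convergent subsequence. The corresponding sets $K_n$ are symmetric, and their diameters tend to infinity. Otherwise (\ref{decay}) would give a subsequence converging in $L^2 \cap L^\infty$, hence in $H^2$ by (\ref{ode}). By the $H^1$ bound, $K_n$ is covered by a bounded number of unit intervals. So its largest gap has length $2d_n \to \infty$. Translate $V_n$ so that this gap is $(-d_n,d_n)$. Along a subsequence, $V_n(\pm(d_n + t))$ converges locally uniformly to a nonzero $H^2$ solution $V_\pm(t) = (U_\pm,A_\pm)$.

Neither $A_+$ nor $A_-$ vanishes identically. For if $A_+ = 0$, say, then $V_+$ is a translate of $(U_0,0)$, and the form of $\mathcal{L}_{V_+}$ is negative definite on a $j$-dimensional space of compactly supported functions. By (\ref{Nehari}), the form of $\mathcal{L}_{V_-}$ is negative on some compactly supported function. Placing these functions near $d_n$ and $-d_n$ gives $j+1$ negative directions for $\mathcal{L}_{V_n}$ when $n$ is large, contrary to Step 1.

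\underline{Step 4: the tails.} Each component $y$ of $V_n$ solves $-y'' + r^2 y = F(V_n)$, where $r \in \{\nu,\mu\}$ and $F$ is the corresponding quadratic term in (\ref{ode}). Hence
$$
e^{\lambda d_n} (ry \pm y')(0) = \int_{-d_n}^\infty e^{-(r-\lambda)(d_n + t)} \, e^{-\lambda t} F\big( V_n(\pm(d_n + t)) \big) dt.
$$
By (\ref{decay}), the integrand is bounded by the integrable function $C e^{-\lambda t} \min(1, e^{3\lambda t/2})$. The integral therefore tends to zero for the component with $r > \lambda$. For the component with $r = \lambda$, it tends to
$$
\beta_\pm = \int_\R e^{-\lambda t} F(V_\pm(t)) \, dt.
$$
Now multiply (\ref{integral}) for $V_n$ at $\xi = 0$ by $e^{2\lambda d_n}$. The right-hand side becomes $\mathcal{O}(e^{-\lambda d_n/4})$ by (\ref{decay}), and in the limit we obtain $\beta_+ \beta_- = 0$.

If $\lambda = \nu$, then $F = \frac12 U^2 + A^2$ and $\beta_\pm > 0$. If $\lambda = \mu$, then
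$$
\beta_\pm = \lim_{t \to -\infty} e^{-\mu t} (A_\pm' + \mu A_\pm).
$$
Since $U_\pm$ is integrable, the equation $-A'' + \mu^2 A = kU_\pm A$ has a basis of solutions with $(A,A') \sim e^{\mu t}(1,\mu)$ and $(A,A') \sim e^{-\mu t}(1,-\mu)$ as $t \to -\infty$ \cite[Section 3.8]{CL}. By Step 3, $A_\pm$ is a nonzero multiple of the first, so $\beta_\pm \neq 0$. Both cases contradict $\beta_+ \beta_- = 0$.
\end{proof}

\end{document}
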